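\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ord}{\mathrm{ord}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Newton strata in the moduli space of curves]{Dimensions and closures of Newton strata in the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Newton strata of the moduli space of smooth curves of genus $g$ in characteristic $p$. For every $p$ and every sufficiently large $g$ we show that they are not all equidimensional: the dimensions of two components of one stratum can differ by $g-o(g)$. It follows that the closure of a stratum need not be a union of strata. In particular, the analogue for curves of Grothendieck's conjecture on deformations with prescribed Newton polygon is false, even for polygons which occur for smooth curves.
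\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\M_g$ be the moduli space of smooth projective curves of genus $g\geq 2$ over $k$. The Newton polygon of a curve is that of the $p$-divisible group of its Jacobian. For a symmetric Newton polygon $\xi$ of height $2g$ we have the locally closed Newton stratum
\[
\N_\xi=\{X\in\M_g\mid X\text{ has Newton polygon }\xi\}.
\]
We write $\xi\leq\xi'$ if $\xi$ lies on or above $\xi'$.

Let us first recall what happens for principally polarized abelian varieties. By results of Oort \cite{Oo1}, \cite{Oo2}, each Newton stratum $\mathcal A_{g,\xi}$ of their moduli space is non-empty and equidimensional, and
\begin{equation}\label{eq:ag}
\overline{\mathcal A_{g,\xi'}}=\bigcup_{\xi\leq\xi'}\mathcal A_{g,\xi}.
\end{equation}
This is the principally polarized form of a conjecture of Grothendieck. The coarser stratification of $\M_g$ by the $p$-rank behaves in the same way. Faber and van der Geer \cite{FG} proved that the locus of $p$-rank $f$ is pure of codimension $g-f$. For $f<g$ it lies in the closure of the locus of $p$-rank $f+1$, see \cite[Cor.~4.4]{AP}.

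Much less is known about the strata $\N_\xi$, and most results concern their non-emptiness. Pries \cite{P1} showed that every polygon of $p$-rank at least $g-4$ occurs. Li, Mantovan, Pries and Tang \cite{LMPT} and Kramer-Miller \cite{KM} used cyclic covers to find non-empty strata of negative expected dimension. Blache \cite{Bl} recently determined the generic polygon of abelian covers of $\mathbb P^1$ of degree prime to $p$, extending work of Bouw \cite{Bo}. Achter and Pries \cite[Sec.~3.2]{AP} point out that it is not known whether the $\N_\xi$ are equidimensional, and the dimensions of their components are among the open questions in \cite[Sec.~6.5.2]{P2}. As for closures, the specialization theorem gives
\begin{equation}\label{eq:incl}
\overline{\N_{\xi'}}\subseteq\bigcup_{\xi\leq\xi'}\N_\xi .
\end{equation}
The analogue of \eqref{eq:ag} would be that equality holds whenever $\N_{\xi'}\neq\emptyset$. The known families of excess dimension do not decide either question, because they bound dimensions only from below.

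In this paper we answer both questions in the negative, in every characteristic and in every sufficiently large genus. In Theorem \ref{thm:main} we show that for $\varepsilon>0$ and $g\geq g_0(p,\varepsilon)$ there are strata $\N_\xi$ with two irreducible components $S$ and $S'$ such that
\[
\dim S\leq(1+\varepsilon)g,\qquad \dim S'\geq(2-\varepsilon)g.
\]
The polygons are explicit, and their number grows at least linearly in $g$. In Corollary \ref{cor:closure} we deduce that the closure of some stratum is not a union of strata. This deduction uses the purity theorem of de Jong and Oort, and follows an argument given by Trentin and Viehmann \cite{TV} for Iwahori double cosets.

Section \ref{sec:estimates} contains two general dimension estimates. The large component $S'$ comes from covers of degree $2$ or $3$ of a fixed curve of small genus. To bound a component from above, we use the slope filtration to produce spaces $W$ and $W'$ of differentials whose products are conormal to it. In Section \ref{sec:construction} we construct $S$ by smoothing a union of two cyclic covers of $\mathbb P^1$ which meet in many points. The main difficulty is that at the resulting curve we know little about $W$ and $W'$ except their dimensions. We therefore prove a lower bound for $\dim W\cdot W'$ which holds for all possible pairs at once. For this we use the folded Wronskian of Guruswami and Kopparty \cite{GK}.

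\section{Notation and background}\label{sec:notation}

In this section we collect the facts on Newton strata and on de Rham cohomology that are used later.

\subsection{Newton strata}\label{sub:strata}
Curves are projective and geometrically connected. In arguments involving the universal curve we tacitly replace $\M_g$ by a finite \'etale cover which is a scheme. Irreducible components of the strata, their dimensions and their closures are not affected by an algebraically closed extension of $k$. We may therefore enlarge $k$ when convenient.

We view a Newton polygon as a multiset of slopes in $[0,1]$, where $\mu_{p^\infty}$ has slope $1$. We write $\oplus$ for the union of multisets and put $\ord=\{0,1\}$. The inclusion \eqref{eq:incl} follows from \cite[Thm.~2.3.1]{Ka2}. The \emph{purity theorem} \cite[Thm.~4.1]{JO} says that for a $p$-divisible group over an irreducible variety, the locus where the Newton polygon differs from the generic one is empty or pure of codimension $1$.

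A $p$-divisible group $\mathcal G$ over an arbitrary field of characteristic $p$ has a \emph{slope filtration} \cite[Cor.~13]{Z}. Thus for every $\lambda$ there is a $p$-divisible subgroup $\mathcal G_1$ with slopes $\geq\lambda$ such that $\mathcal G/\mathcal G_1$ has slopes $<\lambda$.

\subsection{De Rham cohomology}\label{sub:derham}
Let $X$ be a smooth curve of genus $g$ over a field $K\supseteq k$. Put
\[
H=H^1_{\mathrm{dR}}(X/K),\qquad L=H^0(X,\Omega_X)\subset H.
\]
Then $L=L^\perp$ for the cup product $\langle\ ,\ \rangle$. Frobenius and Verschiebung give linear maps $F\colon H^{(p)}\to H$ and $V\colon H\to H^{(p)}$ which are adjoint to each other. They satisfy
\[
\ker F=\im V=L^{(p)},\qquad \im F=\ker V=(\ker V)^\perp,
\]
and the restriction of $V$ to $L$ is the Cartier operator \cite{Od}. We call a subspace of $L$ \emph{nilpotent} if it is killed by an iterate of $V$, or equivalently by $V^{2g}$. For $W,W'\subseteq L$ let $W\cdot W'\subseteq H^0(X,\Omega_X^{\otimes2})$ be the span of the products.

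The space $H$ is the value on $K$ of the contravariant Dieudonn\'e crystal $\mathbb D$ of $\Jac(X)[p^\infty]$. The functor $\mathbb D$ is exact, and so is its Hodge filtration, which is the cotangent space of the group \cite{BBM}.

Now let $K$ be finitely generated over $k$, or the fraction field of a power series ring over $k$. A $k$-derivation $\partial$ of $K$ acts on $H$ through the Gauss--Manin connection $\nabla$, and has a Kodaira--Spencer class $\KS(\partial)\in H^1(X,T_X)$. A subspace is \emph{horizontal} if it is stable under all $\nabla_\partial$. The maps $F$ and $V$ are compatible with $\nabla$ and the canonical connection on $H^{(p)}$. For the latter, $M^{(p)}$ is horizontal for every subspace $M\subseteq H$.

\begin{lem}\label{lem:hor}
Let $M\subseteq H$ be horizontal, let $\omega\in L\cap M$ and $\omega'\in L\cap M^\perp$. Then $\omega\omega'$ is orthogonal, under Serre duality, to all Kodaira--Spencer classes.
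\end{lem}

\begin{proof}
The map $L\to H/L$ induced by $\nabla_\partial$ is the cup product with $\KS(\partial)$, see \cite[Sec.~1.4]{Ka1}. So up to sign, the pairing of $\KS(\partial)$ with $\omega\omega'$ is $\langle\nabla_\partial\omega,\omega'\rangle$. This vanishes since $\nabla_\partial\omega\in M$.
\end{proof}

\section{Components and closures of Newton strata}\label{sec:main}

In this section we state the main theorem and derive its consequence for closures. The proof of the theorem is completed in Section \ref{sub:proof}.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $0<\varepsilon<1/2$. There are constants $g_0,c,C>0$, depending only on $p$ and $\varepsilon$, with the following property. For every $g\geq g_0$ there are at least $cg$ Newton polygons $\xi$ such that
\begin{enumerate}
\item $\N_\xi\subset\M_g$ has an irreducible component of dimension at most $(1+\varepsilon)g$, and
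\item $\N_\xi$ has an irreducible component of dimension at least $(2-\varepsilon)g$.
\end{enumerate}
One of these polygons has $p$-rank at least $g-C\sqrt g$.
\end{thm}

\begin{rem}
The constants are effective, but $g_0$ is large. Our polygons have large $p$-rank, and we make no assertion about the supersingular locus.
\end{rem}

\begin{cor}\label{cor:closure}
For every $p$ and every sufficiently large $g$ there are polygons $\xi<\xi'$, of $p$-rank $g-O(\sqrt g)$, such that
\[
\emptyset\neq\N_\xi\cap\overline{\N_{\xi'}}\neq\N_\xi .
\]
Thus there are two smooth curves with Newton polygon $\xi$ of which exactly one can be deformed to a curve with Newton polygon $\xi'$. In particular, $\N_{\xi'}$ is non-empty and \eqref{eq:incl} is strict.
\end{cor}

\begin{proof}
We argue as in \cite[Thm.~3.1(2)]{TV}. Fix $\varepsilon$. Among the polygons of $p$-rank at least $g-C\sqrt g$ whose stratum is not equidimensional, let $\xi$ be maximal. Then the strata of all larger polygons are equidimensional. Let $S$ be a component of $\N_\xi$ of minimal dimension. Choose $\xi'>\xi$ minimal with $S\subseteq\overline{\N_{\xi'}}$. This is possible because the open dense stratum is equidimensional, hence different from $\N_\xi$.

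Let $S'$ be a component of $\N_{\xi'}$ whose closure contains $S$. By purity, $S$ lies in an irreducible component $E$ of $\overline{S'}\setminus\N_{\xi'}$, and $\dim E=\dim S'-1$. The generic polygon $\xi''$ of $E$ satisfies $\xi\leq\xi''<\xi'$ and $S\subseteq\overline{\N_{\xi''}}$. Hence $\xi''=\xi$ and $E=\overline S$. Since $\N_{\xi'}$ is equidimensional, $\dim S=\dim\N_{\xi'}-1$. A component of $\N_\xi$ of dimension greater than $\dim S$ therefore cannot lie in $\overline{\N_{\xi'}}\setminus\N_{\xi'}$.
\end{proof}

\section{Two dimension estimates}\label{sec:estimates}

The results of this section hold for arbitrary Newton polygons. Both rest on Lemma \ref{lem:hor}.

\subsection{An upper bound}

\begin{prop}\label{prop:upper}
Let $\xi$ have slopes $\lambda_1,\dots,\lambda_{2g}$, and let $0<\lambda<1$. Let $S$ be an irreducible component of $\N_\xi$ and let $X$ be a $k$-point of its closure in $\M_g$. Then there are nilpotent subspaces $W,W'\subseteq H^0(X,\Omega_X)$ with
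\[
\dim W=\sum_{\lambda_i\geq\lambda}(1-\lambda_i),\qquad \dim W'=\sum_{\lambda_i<\lambda}\lambda_i
\]
such that $\dim S\leq 3g-3-\dim W\cdot W'$.
\end{prop}

\begin{proof}
Over $\M_g$, consider the product of the two Grassmannians of subspaces of the Hodge bundle with the given dimensions. The conditions that $W$ and $W'$ be nilpotent and that $\dim W\cdot W'\leq3g-3-\dim S$ define a closed subset. Its image in $\M_g$ is closed. It is thus enough to find $W$ and $W'$ for the curve over $K=k(S)$.

Let $\mathcal G$ be the $p$-divisible group of its Jacobian, and let $\mathcal G_1\subseteq\mathcal G$ be the part with slopes $\geq\lambda$. Then $M=\mathbb D(\mathcal G/\mathcal G_1)\subseteq H$ is horizontal. Put
\[
W=L\cap M^\perp,\qquad W'=L\cap M .
\]
The space $W'$ is the cotangent space of $\mathcal G/\mathcal G_1$, and has the required dimension. As $W=(L+M)^\perp$, we have
\[
\dim W=g-\dim M+\dim W'=g-\sum_{\lambda_i<\lambda}(1-\lambda_i)=\sum_{\lambda_i\geq\lambda}(1-\lambda_i).
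\]
Since $\mathcal G/\mathcal G_1$ has no slope $1$, the operator $V$ is nilpotent on $M$. Since $\mathcal G_1$ has no slope $0$, the operator $F$ is nilpotent on $H/M$, and by adjunction $V$ is nilpotent on $M^\perp$. So $W$ and $W'$ are nilpotent.

The Kodaira--Spencer classes form the tangent space of the reduced variety $S$ at its generic point, which has dimension $\dim S$. By Lemma \ref{lem:hor} this space is orthogonal to $W\cdot W'$.
\end{proof}

\subsection{A lower bound}

\begin{prop}\label{prop:lower}
Let $Z$ be a smooth curve over $k$ of genus $h\geq2$ with Newton polygon $\eta$, and let $g\geq7h$. Then the stratum of $\eta\oplus\ord^{g-h}$ in $\M_g$ has an irreducible component of dimension at least $2g-6h$.
\end{prop}

\begin{proof}
Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Put $\delta=g-1-\ell(h-1)$, so that $\delta\geq(\ell-1)(2h-1)$ and $2\delta\geq2g-6h$. Take $\ell$ copies of $Z$ and distinct points $z_1,\dots,z_\delta\in Z$. At each $z_i$ glue the first copy to one of the others, using each of the others at least $2h-1$ times. This gives a stable curve $X_0$ of genus $g$ and a finite flat map $f_0\colon X_0\to Z$ of degree $\ell$. Two regular differentials on $Z$ which agree at $2h-1$ points are equal. Hence
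\begin{equation}\label{eq:h0}
\dim H^0(X_0,f_0^*\Omega_Z)=h.
\end{equation}

We deform $f_0$ over $A=k[[s_1,t_1,\dots,s_\delta,t_\delta]]$, keeping $Z$ fixed. If $z$ is a coordinate at $z_i$, the two sheets which meet there are given by $w(w-z)=0$. Replace this equation by
\begin{equation}\label{eq:local}
w(w-z+s_i)=t_i .
\end{equation}
Over an Artinian quotient of $A$, this cover of the formal disc is \'etale, and so uniquely split, after inverting $z$. It therefore glues with the trivial cover away from the $z_i$. Grothendieck's existence theorem gives a finite flat cover of $Z_A$. Let $f\colon X\to Z_K$ be its generic fibre, where $K$ is the fraction field of $A$. By \eqref{eq:local}, the curve $X$ is smooth, and the ramification divisor $R$ of $f$ is given by the equations $w^2+t_i=0$. So $\deg R=2\delta$. Over $\overline K$, the divisor $R$ is reduced if $p$ is odd, and is twice a reduced divisor if $p=2$.

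The map $\Spec A\to\overline{\M}_g$ is injective on tangent spaces at the closed point. Indeed, the $t_i$ smooth the nodes, and for $t_i=0$ the $s_i$ move the gluing points on curves without vector fields. So the Kodaira--Spencer classes of $X/K$ form a space of dimension $2\delta$. In particular, the point of $\M_g$ defined by $X$ has closure of dimension at least $2\delta$. It remains to determine the Newton polygon of $X$.

Since $Z$ is constant, the Kodaira--Spencer classes lie in the kernel of
\[
H^1(X,T_X)\to H^1(X,f^*T_Z).
\]
This kernel has dimension at most $\deg R=2\delta$, so they fill it. Their orthogonal complement is therefore $H^0(X,\Omega_X^{\otimes2}(-R))$.

Let $\omega\in L\cap\ker V$. Lemma \ref{lem:hor} for $M=\ker V$ shows that $\omega^2$ vanishes along $R$. Then $\omega$ itself vanishes along $R$. For odd $p$ this is clear. For $p=2$ it holds because an exact differential has even order at every geometric point. Thus $\omega\in H^0(X,\Omega_X(-R))=H^0(X,f^*\Omega_Z)$. By \eqref{eq:h0} and semicontinuity, $\omega$ is the pullback of a differential on $Z_K$.

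As $\ell$ is prime to $p$, pullback and norm give a decomposition
\[
\Jac(X)[p^\infty]\cong\Jac(Z_K)[p^\infty]\times\mathcal Q .
\]
We have just shown that $V$ is injective on the cotangent space of $\mathcal Q$. Hence $\mathcal Q$ has only the slopes $0$ and $1$, and $X$ has Newton polygon $\eta\oplus\ord^{g-h}$.
\end{proof}

\section{Construction of the strata}\label{sec:construction}

We now look for a curve at which Proposition \ref{prop:upper} gives a bound well below that of Proposition \ref{prop:lower}. Throughout this section $m>p$ is a prime and $G$ is a cyclic group of order $m$. Fix a generator of $G$ and a primitive $m$-th root of unity $\zeta\in k$. For a representation $U$ of $G$ and $j\in\mathbb Z/m$, let $U_j$ be the subspace on which the generator acts by $\zeta^j$.

\subsection{Newton polygons of cyclic covers}\label{sub:cyclic}
Let $X$ be a smooth curve of genus at least $2$ with an action of $G$. Its \emph{signature} is the tuple $\varphi$ of the numbers $\varphi_j=\dim H^0(X,\Omega_X)_j$. By Section \ref{sub:derham}, the number $\rho=\dim H_j=\varphi_j+\varphi_{-j}$ is constant on each orbit $O\subseteq\mathbb Z/m$ of multiplication by $p$. Let $\mu(\varphi)$ be the polygon to which each orbit $O$ contributes the slopes
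\begin{equation}\label{eq:mu}
\frac{\#\{j\in O\mid\varphi_j\geq i\}}{\#O},\qquad 1\leq i\leq\rho,
\end{equation}
each with multiplicity $\#O$. This is the $\mu$-ordinary polygon of \cite[1.2.5]{Mo}. For covers of $\mathbb P^1$ the next lemma is contained in \cite[Thm.~1.1]{Bl}. We need it for quotient curves of large genus, so we give a proof.

\begin{lem}\label{lem:mu}
The curve $X$ lies in the closure of $\N_{\mu(\varphi)}$.
\end{lem}

\begin{proof}
Since $m\neq p$, the universal $G$-equivariant deformation of $X$ lives over a power series ring, and the Kodaira--Spencer classes of its generic fibre $X_K$ fill $H^1(X_K,T_{X_K})^G$. We show that $X_K$ has Newton polygon $\mu(\varphi)$. Let $H$ and $L$ refer to $X_K$.

Call a subspace $M\subseteq H_j$ transversal if $M\cap L_j=0$ or $M+L_j=H_j$. Every horizontal $M\subseteq H_j$ is transversal. Otherwise there would be non-zero $\omega\in M\cap L_j$ and $\omega'\in M^\perp\cap L_{-j}$. Their product would be a non-zero invariant quadratic differential, and by Lemma \ref{lem:hor} it would be orthogonal to $H^1(X_K,T_{X_K})^G$. This is impossible.

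Fix an orbit $O$ and $1\leq s\leq\rho$, and put $a_j=\max(0,s+\varphi_j-\rho)$ for $j\in O$. Let $M\subseteq H_j$ be transversal of dimension $s$, so that $\dim M\cap L_j=a_j$. Define
\[
\Theta(M)=\begin{cases}F(M^{(p)})&\text{if }a_j=0,\\ V^{-1}(M^{(p)})\cap H_{pj}&\text{if }a_j>0.\end{cases}
\]
This is a horizontal subspace of $H_{pj}$ of dimension $s$. It is therefore transversal, and $\Theta$ can be iterated.

Let $\mathbf H=\bigoplus\mathbf H_j$ be the first crystalline cohomology of $X_{\overline K}$, with its semilinear operators $F$ and $V$. Choose $e_1,\dots,e_s\in\mathbf H_j$ lifting a basis of $M_{\overline K}$ whose first $a_j$ vectors span $(M\cap L_j)_{\overline K}$. For $i\leq a_j$ we have $Fe_i=pe_i'$ with $Ve_i'=e_i$. For $i>a_j$ put $e_i'=Fe_i$. Then the $e_i'$ lift a basis of $\Theta(M)_{\overline K}$; here one uses that for $a_j>0$ the $e'_i$ with $i>a_j$ reduce to a basis of $\ker V\cap H_{pj}$. Moreover
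\[
Fe_1\wedge\dots\wedge Fe_s=p^{a_j}\,e_1'\wedge\dots\wedge e_s' .
\]
Let $a=\sum_{j\in O}a_j$. The elementary divisors of $F\colon\mathbf H_j\to\mathbf H_{pj}$ are $1$ and $p$, the latter occurring $\varphi_j$ times. So $p^{-a}\bigwedge^sF^{\#O}$ preserves $\bigwedge^s\mathbf H_j$. Starting from any transversal $M$ and iterating the computation above, we see that this operator is not nilpotent modulo $p$. Hence the sum of the $s$ smallest slopes of $F^{\#O}$ on $\mathbf H_j$ is
\[
a=\sum_{i=\rho-s+1}^{\rho}\#\{j\in O\mid\varphi_j\geq i\}.
\]
As this holds for all $s$, we obtain \eqref{eq:mu}.
\end{proof}

Let $o\geq2$ be the order of $p$ modulo $m$. We represent non-zero residues by $1,\dots,m-1$, and write each non-zero orbit as $O=\{j_0<j_1<\dots<j_{o-1}\}$. For $n\geq1$ let $\eta_n$ be the polygon to which each non-zero orbit contributes
\begin{equation}\label{eq:eta}
\text{the slope }1-\frac\nu o\text{ with multiplicity }2no\,(j_\nu-j_{\nu-1}),\qquad 1\leq\nu\leq o-1.
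\end{equation}
By \eqref{eq:mu}, if $\varphi_j-2nj$ is constant for $1\leq j\leq m-1$, then $\mu(\varphi)$ is the sum of $\eta_n$ and a power of $\ord$.

We will need that the second smallest element of an orbit is usually small. Put $s_m=\sum_{j=1}^{m-1}j_1(O_j)$, where $O_j$ is the orbit of $j$.

\begin{lem}\label{lem:digits}
For fixed $p$ we have $s_m/m^2\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
In each orbit $j_1\leq pj_0$, because $pj_0$ either belongs to the orbit or exceeds $m$. Fix $a,b\geq1$ and divide the first $ab$ digits of $j/m$ in base $p$ into $b$ blocks of length $a$. If one block consists of zeros, then $j_0(O_j)<mp^{-a}$. The remaining fractions $j/m$ lie in $(p^a-1)^b$ intervals of length $p^{-ab}$. Therefore
\[
\limsup_{m\to\infty}s_m/m^2\leq p\bigl(p^{-a}+(1-p^{-a})^b\bigr).
\]
Now let first $b$ and then $a$ tend to infinity.
\end{proof}

\subsection{A uniform interpolation estimate}\label{sub:interpolation}
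Let $n,r\geq1$, and let $Y$ be the smooth curve with equation
\[
y^m=P_1(x)/P_2(x),\qquad \deg P_1=nm+r,\quad\deg P_2=r,
\]
where $P_1P_2$ is squarefree. Let the generator of $G$ act on functions by $y\mapsto\zeta^{-1}y$, and put $U=H^0(Y,\Omega_Y)$. Then $U_0=0$, and for $1\leq j\leq m-1$
\begin{equation}\label{eq:Uj}
U_j=\Bigl\{\frac{P(x)\,dx}{P_2(x)\,y^j}\Bigm|\deg P\leq nj+r-2\Bigr\},\qquad\dim U_j=nj+r-1 .
\end{equation}
So the genus of $Y$ is
\begin{equation}\label{eq:gY}
g_Y=nm(m-1)/2+(r-1)(m-1).
\end{equation}

In the following two lemmas it is essential that the points are chosen before the subspaces. The determinant in the first proof is the folded Wronskian of \cite{GK}.

\begin{lem}\label{lem:design}
Let $N,D\geq1$ and $e\geq2D$. After enlarging $k$, there are points $\alpha_{c,d}\in Y(k)$, for $1\leq c\leq N$ and $0\leq d<D$, with the following property. For $\sigma\in G$ let $\ev_{c,\sigma}\colon U\to k^D$ be the evaluation at $\sigma\alpha_{c,0},\dots,\sigma\alpha_{c,D-1}$. Then every subspace $W\subseteq U$ of dimension $e$ satisfies
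\[
\sum_{c=1}^N\sum_{\sigma\in G}\bigl(D-\dim\ev_{c,\sigma}(W)\bigr)\leq4g_Y .
\]
\end{lem}

\begin{proof}
We may assume that there are multiplicatively independent elements $q,x_1,\dots,x_N$ of $k^\times$. Choose a fixed point of $G$ on $Y$ and a formal coordinate $z$ there on which $G$ acts by $m$-th roots of unity. Let $k'$ be an algebraic closure of $k(\!(\tau)\!)$, with valuation ring $\mathcal O$. Let $\alpha_{c,d}\in Y(k')$ be the point $z=\tau q^dx_c$. We prove the assertion over $k'$.

The space $U$ has a basis of forms $\omega_\nu=z^\nu(1+\cdots)\,dz$ with distinct orders $\nu\leq2g_Y-2$. Let $\Lambda$ be the $\mathcal O$-lattice spanned by the $\tau^{-\nu}\omega_\nu$. For $u\in k$, the value of $\tau^{-\nu}\omega_\nu/dz$ at $z=\tau u$ is integral and reduces to $u^\nu$. If $W\subseteq U_{k'}$ has dimension $e$, then $W\cap\Lambda$ is a direct summand of $\Lambda$. It thus reduces to an $e$-dimensional space $\overline W\subset k[u]$ of polynomials of degree at most $2g_Y-2$. Ranks can only drop under reduction. It therefore suffices to bound the sum of the numbers $b_{c,i}$, for $1\leq c\leq N$ and $i\in\mathbb Z/m$, where $D-b_{c,i}$ is the rank of the evaluation of $\overline W$ at the points $\zeta^iq^dx_c$ with $0\leq d<D$.

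Choose a basis $f_0,\dots,f_{e-1}$ of $\overline W$ with distinct degrees, and put
\[
\Delta(u)=\det\bigl(f_a(q^{a'}u)\bigr)_{0\leq a,a'<e}.
\]
Its coefficient in degree $\sum\deg f_a$ is a non-zero multiple of the Vandermonde determinant of the $q^{\deg f_a}$. So $\Delta\neq0$ and $\deg\Delta\leq e(2g_Y-2)$. At $u=\zeta^iq^{-l}x_c$ with $0\leq l\leq e-D$, the $D$ columns with $l\leq a'<l+D$ have rank $D-b_{c,i}$. Hence $\Delta$ vanishes there to order at least $b_{c,i}$. These points are distinct for distinct $(c,i,l)$. Thus
\[
(e-D+1)\sum_{c,i}b_{c,i}\leq e(2g_Y-2),
\]
and the assertion follows from $e\geq2D$.
\end{proof}

We identify $U\otimes U$ with $H^0(Y\times Y,\Omega_Y\boxtimes\Omega_Y)$. For a tuple $(\alpha_i,\beta_i)_{1\leq i\leq\gamma}$ of points of $Y\times Y$ let
\[
J\colon U\otimes U\to\bigoplus_{i=1}^\gamma\bigoplus_{\sigma\in G}(\Omega_Y\boxtimes\Omega_Y)\otimes\mathcal O_{Y\times Y}/\mathfrak m^2_{(\sigma\alpha_i,\sigma\beta_i)}
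\]
be the map taking $1$-jets. We also put
\[
\varrho(N)=\sum_{j=1}^{m-1}\min(nj+r-1,2N).
\]

\begin{lem}\label{lem:jets}
Let $N,D\geq1$, $e\geq2D$, $\gamma\geq ND$ and $b\geq0$. There is a dense open set of tuples in $(Y\times Y)^\gamma$ with the following property. For all $W\subseteq U$ of dimension at least $e$ and all $W'\subseteq U$ of codimension at most $b$, both $J(W\otimes W')$ and $J(W'\otimes W)$ have dimension at least
\[
D(\varrho(N)-b)-8g_Y .
\]
\end{lem}

\begin{proof}
The maps $J$ form a map of vector bundles on $(Y\times Y)^\gamma$, also where points coincide. Since Grassmannians are proper, the tuples for which the bound for $J(W\otimes W')$ holds for all $W$ and $W'$ form an open set. The bound for $J(W'\otimes W)$ corresponds to the open set obtained by exchanging the $\alpha_i$ and the $\beta_i$. As $(Y\times Y)^\gamma$ is irreducible, it suffices to show that the first set is non-empty. For this we may enlarge $k$ and assume $\gamma=ND$ and $\dim W=e$.

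Choose $\beta_1,\dots,\beta_N$ in distinct free $G$-orbits with $x(\beta_c)\neq\infty$. We take the tuple of all $(\alpha_{c,d},\beta_c)$, with $\alpha_{c,d}$ as in Lemma \ref{lem:design}. Restriction of $U$ to the divisor $\sum_{c,\sigma}2\,\sigma\beta_c$ is given by $2mN$ linear forms $l_\nu$, two for each pair $(c,\sigma)$. Write $\ev_\nu=\ev_{c,\sigma}$ if $l_\nu$ belongs to $(c,\sigma)$. The map
\[
\omega\otimes\omega'\mapsto\bigl(l_\nu(\omega')\,\ev_\nu(\omega)\bigr)_\nu\in\bigoplus_\nu k^D
\]
factors through $J$.

By \eqref{eq:Uj} and Hermite interpolation on the $x$-line, the $l_\nu$ have rank $\varrho(N)$ on $U$. So there is a set $I$ of at least $\varrho(N)-b$ indices such that the $l_\nu$ with $\nu\in I$ are independent on $W'$. Taking for $\omega'$ the elements of a dual family, we see that the image of $W\otimes W'$ in $\bigoplus_{\nu\in I}k^D$ is $\bigoplus_{\nu\in I}\ev_\nu(W)$. Each pair $(c,\sigma)$ occurs at most twice. By Lemma \ref{lem:design} this space has dimension at least $D\cdot\#I-8g_Y$.
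\end{proof}

\subsection{Smoothing two copies of $Y$}\label{sub:smoothing}
The next proposition transfers Lemma \ref{lem:jets} to products of differentials on a smooth curve. The local computation is an algebraic version of the first-order variation of the period matrix under the smoothing of a node, compare \cite[Ch.~III]{Fay}.

\begin{prop}\label{prop:smoothing}
Let $N,D,e,\gamma,b$ be as in Lemma \ref{lem:jets}. Over an algebraically closed extension of $k$ there is a smooth curve $X$ of genus $2g_Y+\gamma m-1$ with an action of $G$ such that the following hold.
\begin{enumerate}
\item $\dim H^0(X,\Omega_X)_j=2(nj+r-1)+\gamma$ for $1\leq j\leq m-1$.
\item If $W,W'\subseteq H^0(X,\Omega_X)$ are nilpotent, $\dim W\geq2e$ and $\dim W'\geq2g_Y-b$, then
\[
\dim W\cdot W'\geq D(\varrho(N)-b)-8g_Y .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a tuple as in Lemma \ref{lem:jets} such that the $\alpha_i$ lie in distinct free orbits, and likewise the $\beta_i$. Let $Y_1$ and $Y_2$ be two copies of $Y$, and glue $\sigma\alpha_i\in Y_1$ to $\sigma\beta_i\in Y_2$ for all $i$ and $\sigma$. We get a stable curve $X_0$ of the stated genus, and $G$ permutes its nodes freely.

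The fixed locus of $G$ in the universal deformation space of $X_0$ is formally smooth, since $m\neq p$. The tangent space of the deformation space maps equivariantly onto the sum of the smoothing directions of the nodes \cite[Sec.~1]{DM}. So there is an invariant tangent vector which smooths every node to first order. An arc in the fixed locus with this tangent vector gives a stable curve $\mathcal X$ over $k[[t]]$ with an action of $G$, and with local equation $uv=t$ at each node. We let $u$ be the coordinate on $Y_1$ and $v$ the one on $Y_2$. Let $X$ be the geometric generic fibre.

Sections of the dualizing sheaf commute with base change. On $X_0$, the sections without residues form the space $U\oplus U$. The quotient consists of the functions on the set of nodes with sum zero. This proves (1).

Let $W$ and $W'$ be as in (2). They are defined over a finite extension of $k(\!(t)\!)$, with valuation ring $A$. Let $W_A$ and $W'_A$ be their intersections with the module of sections of the dualizing sheaf of $\mathcal X_A$, and let $\overline W$ and $\overline W{}'$ be the reductions. At a node, a section has a unique expansion
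\[
\omega=\Bigl(c_0+\sum_{i\geq1}a_iu^i+\sum_{i\geq1}b_iv^i\Bigr)\frac{du}u,\qquad c_0,a_i,b_i\in A .
\]
We claim that $c_0=0$ if $\omega$ lies in $W_A$ or $W'_A$. An iterate of the relative Cartier operator kills $\omega$ on the generic fibre, hence on the smooth locus of $\mathcal X_A$ over $A$. Substitute $v=t/u$ and expand in $(A/t^l)(\!(u)\!)$. There the relative Cartier operator is $\sum c_iu^i\,du/u\mapsto\sum c_{pi}u^i\,du/u$, which preserves the residue $c_0$. So $c_0\in t^lA$ for all $l$, proving the claim. In particular $\overline W,\overline W{}'\subseteq U\oplus U$.

Let $\omega\in W_A$ and $\omega'\in W'_A$, and mark the coefficients of $\omega'$ by a prime. In the expansion of $\omega\omega'/(du/u)^2$, the coefficients of $1$, $u$ and $v$ are congruent modulo $t^2$ to
\[
t\,(a_1b_1'+a_1'b_1),\qquad t\,(a_2b_1'+a_2'b_1),\qquad t\,(a_1b_2'+a_1'b_2).
\]
These coefficients are linear forms on the space of quadratic differentials. Divide them by $t$ and reduce modulo the maximal ideal of $A$. If $\omega$ and $\omega'$ reduce to $(\omega_1,\omega_2)$ and $(\omega_1',\omega_2')$, the result, taken at all nodes, is
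\begin{equation}\label{eq:jet}
-J(\omega_1\otimes\omega_2'+\omega_1'\otimes\omega_2).
\end{equation}
Hence $\dim W\cdot W'$ is at least the dimension of the span of the vectors \eqref{eq:jet}.

One of the two projections of $\overline W$ to $U$ has dimension at least $e$. Suppose it is the first, and call it $W_1$. The space $W_2'=\overline W{}'\cap(0\oplus U)$ has codimension at most $b$ in $U$, and the span of \eqref{eq:jet} contains $J(W_1\otimes W_2')$. In the other case it contains the analogous space $J(W_1'\otimes W_2)$. In both cases Lemma \ref{lem:jets} gives (2).
\end{proof}

\subsection{Choice of the parameters}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=\varepsilon/26$. By Lemma \ref{lem:digits} there is a prime $m>p$ with $m\geq1/\theta$ and $s_m\leq\theta^2m^2$. Let $g\geq\theta^{-4}$, and let $n$ be an integer with
\begin{equation}\label{eq:n}
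\sqrt g\leq n\leq\theta g/m^2 .
\end{equation}
Let $\xi$ be the polygon of height $2g$ which is the sum of $\eta_n$ and a power of $\ord$. We show that $\xi$ satisfies (1) and (2), and that its $p$-rank is at least $g-nm^2$. This proves the theorem. Indeed, for large $g$ there are at least $\theta g/(2m^2)$ integers $n$ as in \eqref{eq:n}, they give distinct polygons, and $n=\lceil\sqrt g\rceil$ is one of them.

We begin with (2). A curve $y^m=P(x)$ with $P$ squarefree of degree $2nm$ has signature $\varphi_j=2nj-1$ for $1\leq j\leq m-1$. Its genus $h$ satisfies $2\leq h\leq nm^2\leq\theta g$. By Lemma \ref{lem:mu} there is a smooth curve $Z$ of genus $h$ whose Newton polygon is the sum of $\eta_n$ and a power of $\ord$. In particular, $\xi$ is well defined and has $p$-rank at least $g-nm^2$. By Proposition \ref{prop:lower}, the stratum $\N_\xi$ has a component of dimension at least $2g-6h\geq(2-\varepsilon)g$.

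We turn to (1). By \eqref{eq:gY} we have $g_Y\equiv1-r\pmod m$. As $m$ is odd, we can choose $1\leq r\leq m$ such that
\[
\gamma=(g+1-2g_Y)/m
\]
is an integer. Then $g_Y\leq nm^2\leq\theta g$, and so $(1-2\theta)g\leq\gamma m\leq g$. Put
\[
a=\lceil\theta m\rceil,\qquad N=na,\qquad D=\lfloor\gamma/N\rfloor,\qquad e=n,\qquad b=2m^2+2ns_m .
\]
We have $\theta m\leq a\leq2\theta m$ and $Nm\leq nm^2\leq\theta g$. Hence $D\geq1$ and
\begin{equation}\label{eq:DN}
DNm\geq(\gamma-N)m\geq(1-3\theta)g .
\end{equation}
Also $2D\leq2g/(mn)\leq n=e$, because $g\leq n^2$. So Proposition \ref{prop:smoothing} applies and gives a curve $X$ of genus $g$. We enlarge $k$ so that $X$ is defined over $k$. By part (1) of that proposition and Lemma \ref{lem:mu}, the curve $X$ lies in the closure of an irreducible component $S$ of $\N_\xi$.

Apply Proposition \ref{prop:upper} to $S$ and $X$ with $\lambda=1-1/o$. By \eqref{eq:eta}, the resulting nilpotent spaces satisfy
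\begin{align*}
\dim W&=2n\sum_O(j_1-j_0)\geq2e,\\
\dim W'&=2n\sum_O\sum_{\nu=2}^{o-1}(j_\nu-j_1)\geq2n\sum_{j=1}^{m-1}\bigl(j-j_1(O_j)\bigr)=nm(m-1)-2ns_m,
\end{align*}
where $O$ runs over the non-zero orbits. By \eqref{eq:gY} the last number is at least $2g_Y-b$. So $W$ and $W'$ satisfy the hypotheses of Proposition \ref{prop:smoothing}(2).

For $j\geq2a$ we have $nj+r-1\geq2N$. Therefore $\varrho(N)\geq2N(m-2a)\geq2(1-4\theta)Nm$. From $n\geq\theta^{-2}$ and $s_m\leq\theta^2m^2$ we get $b\leq4n\theta^2m^2\leq4\theta Nm$. Thus $\varrho(N)-b\geq2(1-6\theta)Nm$. Together with \eqref{eq:DN} this gives
\[
\dim W\cdot W'\geq2(1-6\theta)(1-3\theta)g-8\theta g\geq(2-26\theta)g=(2-\varepsilon)g .
\]
Hence $\dim S\leq3g-3-(2-\varepsilon)g\leq(1+\varepsilon)g$.
\end{proof}

\begin{thebibliography}{LMPT}

\bibitem[AP]{AP} J.~Achter and R.~Pries, \emph{Generic Newton polygons for curves of given $p$-rank}, in: Algebraic curves and finite fields, De Gruyter, 2014; arXiv:1311.5846.

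\bibitem[BBM]{BBM} P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Bl]{Bl} R.~Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, preprint, 2026, arXiv:2607.21033.

\bibitem[Bo]{Bo} I.~Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[FG]{FG} C.~Faber and G.~van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

\bibitem[F]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GK]{GK} V.~Guruswami and S.~Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016), 161--185.

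\bibitem[JO]{JO} A.~J.~de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem[Ka1]{Ka1} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Ka2]{Ka2} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[KM]{KM} J.~Kramer-Miller, \emph{Some unlikely intersections between the Torelli locus and Newton strata in $\mathcal A_g$}, arXiv:2006.04927.

\bibitem[LMPT]{LMPT} W.~Li, E.~Mantovan, R.~Pries and Y.~Tang, \emph{Newton polygon stratification of the Torelli locus in PEL-type Shimura varieties}, arXiv:1811.00604.

\bibitem[M]{Mo} B.~Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 223--269.

\bibitem[Od]{Od} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{2} (1969), 63--135.

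\bibitem[Oo1]{Oo1} F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000), 183--206.

\bibitem[Oo2]{Oo2} F.~Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 417--440.

\bibitem[P1]{P1} R.~Pries, \emph{Some cases of Oort's conjecture about Newton polygons of curves}, Nagoya Math. J. (2024), doi:10.1017/nmj.2024.23.

\bibitem[P2]{P2} R.~Pries, \emph{The Torelli locus and Newton polygons}, 2025, arXiv:2509.00998.

\bibitem[TV]{TV} S.~Trentin and E.~Viehmann, \emph{Closure relations of Newton strata in Iwahori double cosets}, arXiv preprint, 2021.

\bibitem[Z]{Z} T.~Zink, \emph{On the slope filtration}, Duke Math. J. \textbf{109} (2001), 79--95.

\end{thebibliography}

\end{document}
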